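\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\rk}{\operatorname{rank}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{Spanning Eulerian subgraphs via Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaeger proved that a graph with two edge-disjoint spanning trees has a spanning Eulerian subgraph and a nowhere-zero $4$-flow. Catlin, Han and Lai characterized the graphs with a spanning Eulerian subgraph among those that are at most two edges short of having two such trees. We consider graphs that are $k$ edges short, for arbitrary $k$. Although both problems are NP-complete, we solve them in randomized time $2^k$ times a polynomial. This follows from a general theorem: in an affine space over $\GF(2)$, finding a vector whose support has large rank in a given binary matroid is fixed-parameter tractable above the matroid intersection bound. We count solutions modulo $2$ by one coefficient of a product of polynomials, and evaluate this coefficient by a change of variables in characteristic two. We also apply the theorem to parity clauses and to critical numbers of binary matroids, and show that it fails for matroids given by oracles.

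\vspace{6mm}
\noindent\textbf{Keywords:}\hspace{2mm} supereulerian graph, nowhere-zero flow, matroid intersection, randomized fixed-parameter algorithm
\end{abstract}

\section{Introduction}
In {\em the spanning Eulerian subgraph problem} we are given a connected graph $G=(V,E)$, possibly with parallel edges, and must find a connected spanning subgraph in which every degree is even. A graph with such a subgraph is called {\em supereulerian}. Boesch--Suffel--Tindell~\cite{bst} asked for a characterization of these graphs, and Pulleyblank~\cite{pulleyblank} showed that recognizing them is NP-complete.

The classical positive results are stated in terms of $F(G)$, the least number of edges that must be added to $G$ to obtain two edge-disjoint spanning trees. Jaeger~\cite{jaeger1,jaeger2} proved that if $F(G)=0$, then $G$ is supereulerian and has a nowhere-zero $4$-flow. Catlin~\cite{catlin88} determined the supereulerian graphs with $F(G)=1$, and Catlin--Han--Lai took the next step.

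\begin{theo}[\cite{chl}]\label{theo:chl}
A connected graph $G$ with $F(G)\leq 2$ is supereulerian if and only if it cannot be contracted to $K_2$ or to $K_{2,t}$ with $t$ odd.
\end{theo}

At $F(G)=3$ the Petersen graph appears as a new obstruction. We know of no published characterization or polynomial time algorithm for the graphs with $F(G)\leq k$, for any $k\geq 3$.

We answer the algorithmic question for all $k$. Throughout, a {\em randomized algorithm} for a search problem never outputs a wrong solution, and outputs a solution with probability at least $1/2$ if there is one.

\begin{theo}\label{theo:main}
Let $G=(V,E)$ be a connected graph and let $T\subseteq V$. There are randomized algorithms, running in $2^{F(G)}|E|^{O(1)}$ time and polynomial space, for finding
\begin{itemize}
\item[\rm (1)] a connected spanning subgraph whose set of odd-degree vertices is $T$;
\item[\rm (2)] a nowhere-zero $4$-flow.
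\end{itemize}
\end{theo}

The spanning Eulerian subgraph problem is the case $T=\emptyset$ of (1). The time is polynomial whenever $F(G)=O(\log |E|)$. The result is purely algorithmic and uses randomness; we obtain no list of obstructions like that in Theorem~\ref{theo:chl}.

Both parts are instances of one problem. Let $U$ be a finite set, $A$ an $n\times U$ matrix over $\GF(2)$ with columns $a_e$, and $b\in\GF(2)^U$. For $\sigma\in\GF(2)^n$ put
\[
\ell_e(\sigma):=b_e+\sigma\cdot a_e,\qquad S(\sigma):=\{e\in U\mid \ell_e(\sigma)=1\}.
\]
Let $N$ be a matroid on $U$, given by a matrix over $\GF(2)$, with rank function $r_N$. {\em The maximum rank support problem} for $(A,b,N)$ asks for
\[
\rho:=\max_{\sigma} r_N(S(\sigma)).
\]
Let $M$ be the column matroid of $A$, and let $\nu$ be the largest size of a common independent set of $M$ and $N$. If $I$ is independent in $M$, then the equations $\ell_e(\sigma)=1$ $(e\in I)$ have a solution. Hence $\rho\geq\nu$. Jaeger's theorems are special cases of this inequality, and we show how to go beyond it.

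\begin{theo}\label{theo:rank}
There is a randomized algorithm that, given $(A,b,N)$ and an integer $k\geq0$, finds $\sigma$ with $r_N(S(\sigma))\geq\nu+k$. It runs in time $2^k$ times a polynomial in the input size, and in polynomial space.
\end{theo}

The proof counts the solutions of linear systems modulo $2$, so that only systems with a unique solution survive. For $k=0$ the resulting generating function is a determinant. For general $k$ it is a coefficient of a power series in only $k$ variables, with a Jacobian determinant in the denominator.

\paragraph{Related work}
Catlin--Lai~\cite{catlinlai} proved that a $3$-edge-connected graph with at most ten edge cuts of size three is supereulerian or contractible to the Petersen graph. Catlin~\cite{catlin89} proved a similar result on $4$-flows for bridgeless graphs at most five edges short of being $4$-edge-connected. See \cite{survey} for the background. Algorithms for Eulerian subgraphs have been studied with other parameters: the size of the subgraph~\cite{caiyang,fomin}, and the number of deleted edges or vertices~\cite{deletion}.

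The closest algorithmic work concerns CNF formulas in which every set of clauses outnumbers its variables by at most $k$. Fleischner--Kullmann--Szeider~\cite{fks} decided their satisfiability in polynomial time for fixed $k$, and Szeider~\cite{szeider} did so in time $2^k$ times a polynomial. This is the case of Theorem~\ref{theo:rank} where $M$ and $N$ are partition matroids. Our Lemmas~\ref{lem:lean} and~\ref{lem:witness} are matroid versions of Kullmann's reduction by matching autarkies~\cite{kullmann} and of the matching argument in~\cite{fks}.

Cancelling objects that are counted a power of two times is the principle of Cut\&Count~\cite{cutcount}. Valiant~\cite{valiant} went a bounded distance beyond the congruence between permanent and determinant modulo $2$, in time $n^{O(k)}$ for the modulus $2^k$, and Bj\"orklund--Husfeldt~\cite{bh} applied this to disjoint paths. Koutis~\cite{koutis} introduced the group algebra of $\mathbb{Z}_2^k$, which is the algebra of Section~\ref{sec:top}, into parameterized algorithms. The sieve in the proof of Theorem~\ref{theo:top} is standard; see~\cite{narrow}. Lemma~\ref{lem:jacobian} is a characteristic two counterpart of the Lagrange--Good formula~\cite{good} and of the change of variables in Berezin integrals~\cite{berezin}. We prove it directly.

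\paragraph{Organization}
Section~\ref{sec:algo} gives the algorithm for the coefficient and then proves Theorems~\ref{theo:rank} and~\ref{theo:main}. Section~\ref{sec:related} contains a hardness result, further applications, and two limitations.

\section{Algorithm}\label{sec:algo}
We begin with a purely algebraic computation, and then reduce the maximum rank support problem to it. For a matrix $D$ and a set $X$ of columns, $D[X]$ is the submatrix formed by these columns. For variables $z_e$ we write $z^X:=\prod_{e\in X}z_e$.

\subsection{Computing the Top Coefficient}\label{sec:top}
Let $K$ be a field of characteristic two. For $h\in K[z_1,\dots,z_m]$, let $\tp(h)$ be the coefficient of $z_1z_2\cdots z_m$ in $h$. Our aim here is the following.

\begin{theo}\label{theo:top}
Let $g,f_1,\dots,f_d\in K[z_1,\dots,z_m]$ be given by division-free arithmetic circuits of total size at most $s$, where $s\geq m$. Suppose that $f_1,\dots,f_d$ have constant term zero and linearly independent linear parts, and put $k:=m-d$. Then $\tp(gf_1\cdots f_d)$ can be computed with $2^ks^{O(1)}$ operations in $K$, storing $s^{O(1)}$ elements of $K$.
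\end{theo}

The value $\tp(h)$ depends only on the image of $h$ in
\[
R:=K[z_1,\dots,z_m]/(z_1^2,\dots,z_m^2).
\]
Write $h(0)$ for the constant term of $h\in R$. Squaring is additive in characteristic two, so
\begin{equation}\label{eq:square}
h^2=h(0)^2\qquad(h\in R).
\end{equation}
Hence $h$ is a unit if $h(0)\neq0$. It also follows that substituting elements with constant term zero for the variables defines a homomorphism between any two algebras of this kind. Partial derivatives are well defined on $R$, because the derivative of $z_i^2$ vanishes.

Name the variables $y_1,\dots,y_d,w_1,\dots,w_k$, and put $\partial_j:=\partial/\partial y_j$. Let $R_w$ be the subalgebra of $R$ generated by $w_1,\dots,w_k$, and let $\tp_w$ denote the coefficient of $w_1\cdots w_k$.

\begin{lem}\label{lem:jacobian}
Let $f_1,\dots,f_d\in R$ have constant term zero, and suppose that $J:=\det(\partial_jf_i)_{i,j=1}^d$ satisfies $J(0)\neq0$. Let $\varphi:R\to R_w$ be a $K$-algebra homomorphism that fixes $R_w$ pointwise and satisfies $\varphi(f_i)=0$ for all $i$. Then for every $g\in R$,
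\[
\tp(gf_1\cdots f_d)=J(0)^2\,\tp_w\!\left(\frac{\varphi(g)}{\varphi(J)}\right).
\]
\end{lem}
\begin{proof}
We use induction on $d$. If $d=0$, then $J=1$ and $\varphi$ is the identity.

Let $d\geq1$. Reordering the $f_i$ does not change $J$ in characteristic two. Since $J(0)\neq0$, we may therefore assume that $\partial_1f_1$ has nonzero constant term. Let $R'$ be the subalgebra generated by the variables other than $y_1$, and let $\tp'$ be its top coefficient. Write $f_1=\alpha+\beta y_1$ with $\alpha,\beta\in R'$. Then $\alpha(0)=0$ and $\beta$ is a unit. Put $\gamma:=\alpha/\beta$, and let $\psi:R\to R'$ be the substitution $y_1\mapsto\gamma$. It preserves constant terms, and $\psi(f_1)=0$.

Let $h=h_0+h_1y_1$ with $h_0,h_1\in R'$. The coefficient of $y_1$ in $hf_1$ is $h_0\beta+h_1\alpha=\beta\psi(h)$. Therefore
\begin{equation}\label{eq:step}
\tp(gf_1\cdots f_d)=\tp'\bigl(\beta\psi(g)\,\psi(f_2)\cdots\psi(f_d)\bigr).
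\end{equation}
Differentiating $\psi(h)=h_0+h_1\gamma$ gives
\[
\partial_j\psi(h)=\psi(\partial_jh)+\psi(\partial_1h)\,\partial_j\gamma\qquad(2\leq j\leq d).
\]
In the matrix $(\psi(\partial_jf_i))$, add $\partial_j\gamma$ times the first column to the $j$th column, for each $j\geq2$. The $(i,j)$ entry becomes $\partial_j\psi(f_i)$ for $j\geq2$. In particular the first row becomes $(\beta,0,\dots,0)$. Thus
\begin{equation}\label{eq:schur}
\psi(J)=\beta J',\qquad\text{where } J':=\det(\partial_j\psi(f_i))_{i,j=2}^d.
\end{equation}
Taking constant terms, we get $J(0)=\beta(0)J'(0)$, so $J'(0)\neq0$.

Let $\varphi'$ be the restriction of $\varphi$ to $R'$. From $\varphi(f_1)=0$ we get $\varphi(y_1)=\varphi'(\gamma)$, and so $\varphi=\varphi'\circ\psi$. Hence $\varphi'$ annihilates $\psi(f_2),\dots,\psi(f_d)$, and the induction hypothesis applies to the right-hand side of (\ref{eq:step}). With (\ref{eq:schur}) it gives
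\[
\tp(gf_1\cdots f_d)
=J'(0)^2\,\tp_w\!\left(\frac{\varphi'(\beta)\varphi(g)}{\varphi'(J')}\right)
=J'(0)^2\,\tp_w\!\left(\frac{\varphi'(\beta^2)\varphi(g)}{\varphi(J)}\right).
\]
By (\ref{eq:square}), $\beta^2$ is the constant $\beta(0)^2$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:top}]
Circuits for all first partial derivatives of the $f_i$ are obtained by the product rule. By Gaussian elimination, choose $d$ variables $y_1,\dots,y_d$ whose coefficients in the linear parts of $f=(f_1,\dots,f_d)$ form a nonsingular matrix $C$. Call the other variables $w_1,\dots,w_k$. The polynomial $J:=\det(\partial_jf_i)$ has constant term $\det C\neq0$.

We solve $f=0$ for $y$. Define vectors of polynomials in $w$ by
\begin{equation}\label{eq:iteration}
y^{(0)}:=0,\qquad y^{(j+1)}:=y^{(j)}-C^{-1}f(y^{(j)},w).
\end{equation}
Let $\mathfrak{m}$ be the ideal $(w_1,\dots,w_k)$ of $K[w]$. We claim that the entries of $y^{(j)}$ lie in $\mathfrak{m}$ and those of $f(y^{(j)},w)$ lie in $\mathfrak{m}^{j+1}$. This holds for $j=0$. If it holds for $j$, then $\Delta:=y^{(j+1)}-y^{(j)}$ has entries in $\mathfrak{m}^{j+1}$. Adding $\Delta$ to $y^{(j)}$ changes each monomial of degree at least two by an element of $\mathfrak{m}^{j+2}$. Hence
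\[
f(y^{(j+1)},w)\equiv f(y^{(j)},w)+C\Delta=0\pmod{\mathfrak{m}^{j+2}},
\]
and the claim follows.

Every monomial of degree $k+1$ in $w$ is divisible by some $w_i^2$. So the substitution $y\mapsto y^{(k)}$ defines a homomorphism $\varphi$ as in Lemma~\ref{lem:jacobian}, and
\[
\tp(gf_1\cdots f_d)=(\det C)^2\,\tp_w(\Phi),\qquad
\Phi(w):=\frac{g(y^{(k)},w)}{J(y^{(k)},w)}\in K[[w]].
\]
Let $t$ be a new variable, and let $[t^k]$ denote the coefficient of $t^k$. Then
\begin{equation}\label{eq:sieve}
\tp_w(\Phi)=\sum_{\chi\in\{0,1\}^k}[t^k]\,\Phi(t\chi).
\end{equation}
Indeed, a monomial of degree $k$ containing exactly $j$ distinct variables is counted $2^{k-j}$ times on the right. This number is odd only for $w_1\cdots w_k$.

We never expand $\Phi$. For each $\chi$, we run (\ref{eq:iteration}) with $w=t\chi$ in the ring $K[t]/(t^{k+1})$, and evaluate $g$ and the matrix $(\partial_jf_i)$ at the result. This matrix is congruent to $C$ modulo $t$, so its determinant can be computed by Gaussian elimination with unit pivots, and then inverted. Each term of (\ref{eq:sieve}) thus takes $s^{O(1)}$ operations, and the same space is reused for all terms.
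\end{proof}

\subsection{Maximum Rank Support via Jacobian}\label{sec:support}
We use Edmonds' matroid intersection theorem and algorithm in the following form; see \cite[Chapter~41]{schrijver}. Let $X\subseteq U$, and let $I$ be a largest subset of $X$ independent in both $M$ and $N$. Then there is a partition $X=X_1\cup X_2$ with $|I|=r_M(X_1)+r_N(X_2)$, and such $I,X_1,X_2$ can be found in polynomial time. The equality forces the following property:
\begin{equation}\label{eq:edmonds}
\text{$I\cap X_1$ is an $M$-basis of $X_1$, and $I\cap X_2$ is an $N$-basis of $X_2$.}
\end{equation}
We also note that $\ell_e(\sigma)=\ell_e(\sigma')$ is equivalent to $(\sigma+\sigma')\cdot a_e=0$. So if this equality holds on an $M$-basis of a set, it holds on the whole set.

\paragraph{Lean instances}
Call $(A,b,N)$ {\em lean} if $A$ has full row rank $n$ and some basis of $M$ is independent in $N$. In a lean instance $\nu=n$.

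\begin{lem}\label{lem:lean}
Every instance can be transformed in polynomial time into a lean instance with the same value of $\rho-\nu$. A solution of the new instance can be converted in polynomial time into a solution of the original one with at least the same excess over $\nu$.
\end{lem}
\begin{proof}
Apply (\ref{eq:edmonds}) to $X=U$, obtaining $I$ and $U=U_1\cup U_2$. Put $I_j:=I\cap U_j$. The new instance has the functions $\ell_e$ $(e\in U_1)$ and the contracted matroid $N':=N/U_2$. We delete redundant rows of $A[U_1]$, which does not change the family of supports. The set $I_1$ is an $M$-basis of $U_1$. It is independent in $N'$, since $I$ is independent in $N$ and $I_2$ spans $U_2$. Thus the new instance is lean, with $\nu'=|I_1|=\nu-r_N(U_2)$.

For every $\sigma$,
\[
r_N(S(\sigma))\leq r_N(S(\sigma)\cup U_2)=r_{N'}(S(\sigma)\cap U_1)+r_N(U_2).
\]
Conversely, since $I$ is independent in $M$, we can find $\sigma'$ with $\ell_e(\sigma')=\ell_e(\sigma)$ for $e\in I_1$ and $\ell_e(\sigma')=1$ for $e\in I_2$. Then $S(\sigma')$ contains $S(\sigma)\cap U_1$ and $I_2$. Its rank in $N$ is therefore at least the right-hand side above. Hence $\rho'=\rho-r_N(U_2)$, and $\sigma\mapsto\sigma'$ is the required conversion.
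\end{proof}

\paragraph{Witnesses}
From now on the instance is lean. A {\em witness} is a set $B\subseteq U$ of size $n+k$, independent in $N$, for which the system $\ell_e(\sigma)=1$ $(e\in B)$ has exactly one solution. The next lemma shows that requiring uniqueness loses nothing.

\begin{lem}\label{lem:witness}
A witness exists if and only if $\rho\geq n+k$.
\end{lem}
\begin{proof}
If $B$ is a witness with solution $\sigma$, then $B\subseteq S(\sigma)$ and so $\rho\geq n+k$.

Suppose that $\rho\geq n+k$. Fix a basis $I_0$ of $M$ that is independent in $N$. Consider the pairs $(\sigma,I)$ such that $r_N(S(\sigma))\geq n+k$ and $I\subseteq S(\sigma)$ is independent in both matroids. Choose one with $|I|$ maximum and, subject to this, with $|I\cap I_0|$ maximum. We claim that $|I|=n$.

Otherwise there is $e\in I_0\setminus I$ such that $I+e$ is independent in $M$. Choose $\sigma'$ with $I+e\subseteq S(\sigma')$. Since $I$ is a largest common independent subset of $S(\sigma)$, there is a partition $S(\sigma)=X_1\cup X_2$ satisfying (\ref{eq:edmonds}). The functions indexed by $I\cap X_1$ take the same values at $\sigma$ and $\sigma'$, so $X_1\subseteq S(\sigma')$. Also $S(\sigma')$ contains $I\cap X_2$, which spans $X_2$ in $N$. Hence
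\[
r_N(S(\sigma'))\geq r_N(S(\sigma))\geq n+k.
\]
By the maximality of $|I|$, the set $I+e$ is dependent in $N$. Its unique circuit is not contained in $I_0$, so it has an element $e'\in I\setminus I_0$. The pair $(\sigma',I+e-e')$ contradicts the maximality of $|I\cap I_0|$. This proves the claim.

Extend $I$ within $S(\sigma)$ to a set $B$ of size $n+k$ that is independent in $N$. The system for $B$ is solved by $\sigma$. It has no other solution, because $B$ contains the basis $I$ of $M$.
\end{proof}

\paragraph{The polynomial $P$}
Let $m:=|U|$ and $r:=r_N(U)$. We assume $r\geq n+k$, since otherwise there is no witness. Take an $(m-r)\times U$ matrix over $\GF(2)$ representing the dual of $N$. Append $r-n-k$ rows whose entries are distinct indeterminates $u_{je}$, and call the resulting $(m-n-k)\times U$ matrix $D$. For $|B|=n+k$, the polynomial $\det D[U\setminus B]$ is nonzero exactly when the first $m-r$ rows of $D[U\setminus B]$ are linearly independent. This means that $U\setminus B$ contains a basis of the dual of $N$. Thus
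\begin{equation}\label{eq:dual}
\det D[U\setminus B]\neq0\iff \text{$B$ is independent in $N$}.
\end{equation}

Introduce variables $x_e,z_e$ for $e\in U$, and define
\begin{align*}
g&:=\prod_{e\in U}(1+b_ez_e),\\
f_i&:=1+\prod_{e\in U}(1+A_{ie}z_e)&&(1\leq i\leq n),\\
f_{n+j}&:=\sum_{e\in U}D_{je}x_ez_e&&(1\leq j\leq m-n-k).
\end{align*}
As polynomials in $z$, the $f_i$ have constant term zero, and their linear parts are the rows of
\[
L:=\begin{pmatrix}A\\ D\operatorname{diag}(x)\end{pmatrix}.
\]
Let $P\in\GF(2)[x,u]$ be the coefficient of $z^U$ in $gf_1\cdots f_{m-k}$.

\begin{lem}\label{lem:P}
\[
P=\sum_{B}\det D[U\setminus B]\;x^{U\setminus B},
\]
where $B$ ranges over all witnesses.
\end{lem}
\begin{proof}
We calculate modulo the squares $z_e^2$. For $\alpha,\beta\in\GF(2)$ we have $(1+\alpha z_e)(1+\beta z_e)=1+(\alpha+\beta)z_e$. Hence, for each $\sigma$,
\[
g\prod_{i:\,\sigma_i=1}\ \prod_{e\in U}(1+A_{ie}z_e)=\prod_{e\in U}(1+\ell_e(\sigma)z_e)=\sum_{B\subseteq S(\sigma)}z^B.
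\]
Summing over $\sigma\in\GF(2)^n$ gives
\begin{equation}\label{eq:first}
gf_1\cdots f_n=\sum_{B\subseteq U}c_Bz^B,
\end{equation}
where $c_B$ is the number of solutions of $\ell_e(\sigma)=1$ $(e\in B)$, taken modulo $2$. This number is zero or a power of two. So $c_B=1$ exactly when the solution is unique.

Permanents and determinants agree in characteristic two, so the product of the linear factors is
\begin{equation}\label{eq:second}
f_{n+1}\cdots f_{m-k}=\sum_{X:\,|X|=m-n-k}\det D[X]\;x^Xz^X.
\end{equation}
The monomial $z^U$ arises from (\ref{eq:first}) and (\ref{eq:second}) when $X=U\setminus B$. By (\ref{eq:dual}), the nonzero terms are those where $B$ is a witness.
\end{proof}

\paragraph{Finding a witness}
We use the Schwartz--Zippel lemma~\cite{schwartz}: a nonzero polynomial of total degree at most $\delta$ over a finite field $K$ vanishes at a uniformly random point with probability at most $\delta/|K|$.

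\begin{proof}[Proof of Theorem~\ref{theo:rank}]
For $k=0$, matroid intersection gives a solution. Let $k\geq1$. By Lemmas~\ref{lem:lean} and~\ref{lem:witness} it suffices to find a witness in a lean instance. Let $K$ be the smallest field of characteristic two with at least $8m(m+1)$ elements. It can be constructed in polynomial time by exhaustive search.

For $Z\subseteq U$, we test whether some witness contains $Z$. Set $x_e=0$ for $e\in Z$, and give the other variables $x_e$ and $u_{je}$ independent uniformly random values in $K$. If $L$ has rank less than $m-k$, answer no. Otherwise compute the value of $P$ by Theorem~\ref{theo:top}, and answer yes exactly when it is nonzero.

Let $P_Z$ be the polynomial obtained from $P$ by setting $x_e=0$ for $e\in Z$. By Lemma~\ref{lem:P}, it is a sum over the witnesses containing $Z$. So an answer yes is always correct.

Suppose that a witness $B$ contains $Z$. Different witnesses give different monomials in $x$, so $P_Z\neq0$ by (\ref{eq:dual}). The system for $B$ has a unique solution, so $B$ contains a basis $I$ of $M$. Consider the minor of $L$ on the $m-k$ columns $I\cup(U\setminus B)$. If we set $x_e=0$ for all $e\in B$, its matrix becomes block triangular, with determinant
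\[
\det A[I]\cdot\det D[U\setminus B]\cdot x^{U\setminus B}\neq0.
\]
Hence this minor is still a nonzero polynomial when only the $x_e$ with $e\in Z$ are set to zero. Both the minor and $P_Z$ have total degree at most $2m$. The test therefore answers no with probability at most $4m/|K|$.

First test $Z=\emptyset$, and stop if the answer is no. Then go through the elements $e\in U$, and replace $Z$ by $Z+e$ whenever the test for $Z+e$ answers yes. With probability at least $1-4m(m+1)/|K|\geq1/2$, all $m+1$ answers are correct. In that case the final $Z$ is contained in a witness $B$, and no element of $B$ was rejected, so $Z=B$. Solve the system for $Z$, and output a solution $\sigma$ after checking that $r_N(S(\sigma))\geq n+k$. The bounds on time and space follow from Theorem~\ref{theo:top}.
\end{proof}

\paragraph{Graphs}
For a connected graph $G=(V,E)$ we have
\begin{equation}\label{eq:F}
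F(G)=\min|T_1\cap T_2|=2(|V|-1)-\max|T_1\cup T_2|,
\end{equation}
where $T_1,T_2$ range over the edge sets of spanning trees. Indeed, duplicating the edges of $T_1\cap T_2$ creates two edge-disjoint spanning trees. Conversely, if adding $j$ edges creates two such trees, then $G$ has two disjoint forests with at least $2(|V|-1)-j$ edges in total, and each extends to a spanning tree.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let the rows of $A_G$ form a basis of the cycle space of $G$ over $\GF(2)$. Its row space consists of the incidence vectors of the {\em even} edge sets, those in which every degree is even. Its column matroid is the cographic matroid of $G$: an edge set is independent exactly when it is disjoint from some spanning tree.

(1) We may assume that $|T|$ is even. Find an edge set whose set of odd-degree vertices is $T$, and let $b$ be its incidence vector. Let $A:=A_G$, and let $N$ be the graphic matroid of $G$. The sets $S(\sigma)$ are exactly the edge sets whose set of odd-degree vertices is $T$. Such a set forms a connected spanning subgraph exactly when its rank in $N$ is $|V|-1$.

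A common independent set is a forest disjoint from a spanning tree. So (\ref{eq:F}) gives
\[
\nu=\max|T_2\setminus T_1|=|V|-1-F(G).
\]
This lets us compute $F(G)$, and we apply Theorem~\ref{theo:rank} with $k=F(G)$.

(2) A graph has a nowhere-zero $4$-flow if and only if its edge set is the union of two even sets; see \cite[Section~6.4]{diestel}. Given such sets $H_1,H_2$, an Eulerian orientation of $H_j$ gives a flow $\phi_j$ with values $\pm1$ on $H_j$ and $0$ elsewhere, and $\phi_1+2\phi_2$ is a nowhere-zero $4$-flow.

Let $U:=E\times\{1,2\}$, let $A$ be block diagonal with two blocks $A_G$, and let $b:=0$. Let $N$ be the matroid in which $(e,1)$ and $(e,2)$ are both represented by the $e$th unit vector of $\GF(2)^E$. The sets $S(\sigma)$ correspond to the pairs $(H_1,H_2)$ of even sets, and the rank of such a pair in $N$ is $|H_1\cup H_2|$.

A common independent set is a pair of disjoint edge sets, each avoiding some spanning tree. So (\ref{eq:F}) gives
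\[
\nu=\max|(E\setminus T_1)\cup(E\setminus T_2)|=|E|-F(G).
\]
Again we apply Theorem~\ref{theo:rank} with $k=F(G)$.
\end{proof}

The same proof gives more when $F(G)$ is large. Every connected graph has an even spanning subgraph with at most $F(G)+1$ components, and two even sets covering all but at most $F(G)$ edges. An improvement of either bound by $k$, if one exists, can be found in randomized $2^k|E|^{O(1)}$ time.

\section{Related Results}\label{sec:related}
\subsection{NP-Completeness}
The parameter $F(G)$ cannot be replaced by the plain edge count $2(|V|-1)-|E|$, and the problems are already hard when $F(G)$ is a small power of $|V|$.

\begin{theo}
Fix $\varepsilon>0$. Deciding whether a connected graph is supereulerian, and whether it has a nowhere-zero $4$-flow, are both NP-complete for graphs with $|E|=2(|V|-1)$ and $F(G)\leq|V|^{\varepsilon}$.
\end{theo}
\begin{proof}
Both problems are in NP. Let $G_0$ be a connected cubic graph on $p\geq4$ vertices. It is supereulerian exactly when it is Hamiltonian, and it has a nowhere-zero $4$-flow exactly when it is $3$-edge-colorable~\cite[Section~6.4]{diestel}. Both properties are NP-complete~\cite{gjt,holyer}.

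Add $q:=p^{\lceil1/\varepsilon\rceil}$ new vertices, each adjacent only to one fixed vertex of $G_0$. Join the first by $p/2$ parallel edges and each of the others by two. The resulting graph $G$ has $p+q$ vertices and $2(p+q-1)$ edges. Each of the two properties holds for a connected graph exactly when it holds for all its blocks, and both hold for a bundle of at least two parallel edges. So the answers for $G$ and $G_0$ agree. Two spanning trees of $G$ can be chosen disjoint on the new edges, and hence $F(G)\leq p-1\leq|V|^{\varepsilon}$.
\end{proof}

\subsection{Other Problems via Jacobian}
We give three more consequences of the results above, and then turn to their limitations.

\paragraph{Graphs with few small cuts.}
The theorem of Catlin--Lai~\cite{catlinlai} allows ten edge cuts of size three. The next corollary gives polynomial time for logarithmically many.

\begin{cor}
Let $G$ be a $2$-edge-connected graph with $t_2$ edge cuts of size two and $t_3$ edge cuts of size three. Both problems of Theorem~\ref{theo:main} can be solved in randomized $2^{t_2+t_3/2}|E|^{O(1)}$ time.
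\end{cor}
\begin{proof}
For a partition ${\cal P}$ of $V$, let $e({\cal P})$ be the number of edges between different parts. The largest union of two forests has size $\min_{\cal P}\{e({\cal P})+2(|V|-|{\cal P}|)\}$; see \cite[Chapter~51]{schrijver}. By (\ref{eq:F}),
\[
F(G)=\max_{\cal P}\,\{2(|{\cal P}|-1)-e({\cal P})\}.
\]
If $|{\cal P}|\leq2$, the expression is at most $0$. If $|{\cal P}|\geq3$, different parts define different cuts, so $2e({\cal P})\geq4|{\cal P}|-2t_2-t_3$. Hence $F(G)\leq\max\{0,\,t_2+t_3/2-2\}$.
\end{proof}

\paragraph{Parity clauses.}
A {\em parity clause} is a disjunction of affine equations over $\GF(2)$. The assignments falsifying it form an affine subspace or the empty set. So a family ${\cal F}$ of parity clauses is unsatisfiable exactly when the corresponding subspaces cover $\GF(2)^n$; see Arvind--Guruswami~\cite{ag} for this problem. Let $\rk{\cal F}$ be the dimension of the span of the linear parts of all equations in ${\cal F}$, and put
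\[
\delta^*({\cal F}):=\max_{{\cal F}'\subseteq{\cal F}}\,\{|{\cal F}'|-\rk{\cal F}'\}.
\]
For ordinary clauses this is the maximum deficiency of \cite{fks,szeider}. At the price of randomization, Szeider's bound extends to parity clauses.

\begin{theo}\label{theo:clauses}
There is a randomized algorithm for finding an assignment that satisfies a family ${\cal F}$ of parity clauses, running in time $2^{\delta^*({\cal F})}$ times a polynomial.
\end{theo}
\begin{proof}
Let $U$ be the set of occurrences of equations in ${\cal F}$, each written as $\ell_e(\sigma)=1$. Let $N$ be the partition matroid in which the rank of a set is the number of clauses that it meets. Then $r_N(S(\sigma))$ is the number of clauses satisfied by $\sigma$. In the minimum of $r_M(U_1)+r_N(U_2)$ over partitions of $U$, we may take $U_2$ to be a union of whole clauses. Hence
\[
\nu=\min_{{\cal F}'\subseteq{\cal F}}\,\{\rk{\cal F}'+|{\cal F}\setminus{\cal F}'|\}=|{\cal F}|-\delta^*({\cal F}),
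\]
and Theorem~\ref{theo:rank} applies with $k=\delta^*({\cal F})$.
\end{proof}

\paragraph{Critical numbers of binary matroids.}
A binary matroid represented by vectors $v_e$ has {\em critical number} at most $c$ if there are $c$ linear functionals such that, for every $e$, at least one of them is nonzero on $v_e$~\cite{crapo}. For cographic matroids and $c=2$, this is the $4$-flow problem.

\begin{cor}
Given a binary matroid and an integer $c\geq1$ in unary, let $k$ be the least number of elements whose deletion leaves a union of $c$ independent sets. Whether the critical number is at most $c$ can be decided in randomized time $2^k$ times a polynomial.
\end{cor}
\begin{proof}
For each element $e$, take the clause $\bigvee_{j=1}^c(\sigma^j\cdot v_e=1)$ in the unknown vectors $\sigma^1,\dots,\sigma^c$. In the proof of Theorem~\ref{theo:clauses}, a common independent set then corresponds to $c$ disjoint independent sets of the given matroid. Hence $\delta^*=k$.
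\end{proof}

\paragraph{Limitations.}
We do not know how to derandomize Theorem~\ref{theo:rank}, even for $k=1$. This case contains the even directed cycle problem, which was solved by Robertson--Seymour--Thomas~\cite{rst} and McCuaig~\cite{mccuaig} through a deep structure theorem. The connection goes back to Seymour~\cite{seymour}. Given a strongly connected digraph on $p\geq2$ vertices, take for each vertex $v$ the clause $\bigvee_u(\sigma_u+\sigma_v=1)$, where $u$ ranges over the in-neighbors of $v$. The rank of this family is $p-1$, and a spanning arborescence shows that $\nu=p-1$. So $\delta^*=1$. From a satisfying assignment we find an even cycle by following in-neighbors of opposite value. Conversely, an alternating assignment on an even cycle extends along a branching rooted at that cycle.

Finally, our algorithm uses the matrix representing $N$, and this cannot be avoided. The proof follows the lower bound for matroid parity by Lov\'asz~\cite{lovasz} and Jensen--Korte~\cite{jensen}.

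\begin{prop}
Suppose that $N$ is an arbitrary matroid given by an independence oracle. Every algorithm that decides whether $\rho\geq\nu+1$ with error probability at most $1/3$ needs $\Omega(2^{|U|/2})$ queries.
\end{prop}
\begin{proof}
Let $s\geq2$ and $U:=\{1,\dots,s\}\times\GF(2)$. Let $W$ be the space of vectors of even weight in $\GF(2)^s$, identified with $\GF(2)^{s-1}$. Define $\ell_{(i,c)}(w):=w_i+c+1$ for $w\in W$. Then $M$ has rank $s-1$, and $S(w)=\{(i,w_i)\mid1\leq i\leq s\}$.

Two different sets $S(w)$ share at most $s-2$ elements. Hence the $s$-subsets of $U$ other than the sets $S(w)$ are the bases of a sparse paving matroid $N_*$. For each $w\in W$, adding $S(w)$ to the bases gives another sparse paving matroid $N_w$. All $(s-1)$-subsets are independent in these matroids, so $\nu=s-1$ in every case. We have $\rho=s-1$ for $N_*$ and $\rho=s$ for each $N_w$.

The oracles for $N_*$ and $N_w$ differ only at $S(w)$. On input $N_*$, the algorithm must therefore query each $S(w)$ with probability at least $1/3$. Its expected number of queries is at least $2^{s-1}/3$.
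\end{proof}

\end{document}
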